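\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corol}[theorem]{Corollary}
\DeclareMathOperator{\conv}{CH}
\DeclareMathOperator{\EX}{\mathbf{Exp}}
\newcommand\A{{\mathcal A}}
\newcommand\C{{\mathcal C}}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\head[1]{\medskip\noindent\textbf{#1}}

\title{Convex Hull of Points Lying on Lines in Linear Time after Preprocessing, in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the following model of imprecise data. A set $L$ of $n$ lines is known in advance, a query places one point on each line, and the convex hull of these points is required. For lines in the plane, Ezra and Mulzer gave a data structure with quadratic preprocessing time and space, and with expected query time $O(n\alpha(n)\log^* n)$. They asked what can be done for lines in three dimensions.

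We strengthen their theorem in two ways. In the plane, we answer queries \emph{deterministically} in $O(n)$ worst-case time, with a structure of \emph{subquadratic} size $n^2/\log^{2-o(1)}n$ that is built deterministically in $O(n^2)$ time. For lines in $\R^3$ with arbitrary directions, we answer queries in $O(n)$ expected time after $O(n^{4+\eps})$ preprocessing. Both query times are optimal, and neither needs an obliviousness assumption. As a consequence, $n$ planar sites can be preprocessed so that their power diagram, for any given weights, is found in linear expected time.
\end{abstract}

\section{Introduction}

Geometric data often become known in stages. At first each input point is only known to lie in some region, and its exact position is supplied later. In the \emph{preprocessing model} one may invest time in the regions, in order to compute a structure on the exact points faster than would be possible from scratch. Each point is delivered together with the name of its region. Here the structure is the convex hull and the regions are lines. Since lines are unbounded and may all cross each other, they say little about which points will be close together.

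\subsection*{Related work}

\noindent\textbf{Data imprecision.}
The model goes back to Held and Mitchell~\cite{HM}, who triangulated points from disjoint unit disks in linear time. Linear bounds followed for triangulations of points in disjoint polygons~\cite{KLM}, and for Delaunay triangulations of points in disjoint unit disks~\cite{LS} and in fat regions of bounded overlap~\cite{BLMM}. Recent papers on convex hulls aim at inspecting only few of the points~\cite{BHRRW,LR}.

Lines were treated by Ezra and Mulzer~\cite{EM}. With $O(n^2)$ preprocessing time and space, they compute a planar hull in $O(n\alpha(n)\log^*n)$ expected time, where $\alpha$ is the inverse Ackermann function. The time drops to $O(n\alpha(n))$ if the query is oblivious to the random choices of the preprocessing. These are the best published bounds we know of (see also~\cite{LR}). For \emph{parallel} lines in $\R^3$ they state an expected query time of $O(n\log\log n)$ with polynomial preprocessing, and they ask about a better bound and about general lines.

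\head{Convex hull.}
Without prior information, convex hulls in two and three dimensions take $\Theta(n\log n)$ time~\cite{BCKO}. In the plane, Graham's scan is linear for sorted points, and it already helps if just the hull vertices appear in order~\cite{promise}. This route is not available to us: sorting points on preprocessed lines by $x$-coordinate takes $\Omega(n\log n)$ steps in the algebraic computation tree model. The same lower bound holds for the convex hull of points on preprocessed \emph{planes} in $\R^3$~\cite[Section~4]{EM}.

\head{Our results.}
In Section~\ref{sec:plane} we obtain $O(n)$ worst-case query time in the plane (Theorem~\ref{thm:plane}). Both phases are deterministic, the preprocessing takes $O(n^2)$ time, and the structure occupies $O(n^2(\log\log n)^{21}/\log^2n)$ space. In place of a random insertion order, we choose the order adaptively, so that consecutive lines meet the current hull at about the same place. We use no bound on the zone of a convex curve.

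In Section~\ref{sec:space} we answer both questions of~\cite{EM} about $\R^3$. The expected query time is $O(n)$, with $O(n^{4+\eps})$ preprocessing in general and $O(n^{2+\eps})$ for parallel lines (Theorem~\ref{thm:space}). The main step merges many small, overlapping polytopes in linear total time.

We build on the observation of~\cite{EM} that the line through a point reveals a hull edge visible from that point. Both algorithms shrink the problem twice and then consult precomputed decision trees, a device used, e.g., in~\cite{CZ,PR}. Other borrowed tools are credited where they appear.

Our model is the real RAM, with no floor function on reals and with the usual operations on $O(\log n)$-bit integers. As in~\cite{EM}, the lines and the points are in general position. We assume that $n$ is large, and we omit the rounding of parameters.

\section{Convex Hulls in the Plane}\label{sec:plane}

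\noindent\textbf{Preliminaries.}
We mostly work in the dual plane. A line $y=ax+b$ of $L$ becomes the \emph{anchor} $(a,b)$, and the query point $p$ on it becomes the linear function $f(x)=p_y-xp_x$, which satisfies $f(a)=b$. The vertices of the upper hull of the query set $P$ correspond to the functions on the upper envelope. By general position, the functions have distinct slopes, and none passes through the anchor of another.

Call $f$ \emph{essential} if it is larger than all other functions at some $x>a$. It suffices to compute the envelope of a subset that includes all essential functions. Indeed, a mirrored run handles $x<a$, two more runs handle the lower hull, and the four sorted outputs are combined in linear time.

Let $E$ be the upper envelope of a subset of the functions. A \emph{frame} for $E$ consists of \emph{walls} $x_1<\dots<x_{k-1}$ and, for each wall, a function $g_i$ of the subset with $g_i(x_i)=E(x_i)$. Its \emph{slabs} are the open intervals $\sigma_i=(x_{i-1},x_i)$, where $x_0=-\infty$ and $x_k=\infty$. The \emph{wedge} of the wall $x_i$ is
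\[
W_i=\{(a,b): a\le x_i,\ b\ge g_i(a)\},
\]
and we put $W_0=\emptyset$ and $W_k=\R^2$. Since $g_{i+1}\le g_i$ to the left of $x_i$, we have $W_i\subseteq W_{i+1}$. The \emph{label} of an anchor in $W_i\setminus W_{i-1}$, and of its function, is $\sigma_i$. A wall \emph{splits} a set of anchors if its wedge contains some but not all of them. Finally, $J(f)$ denotes the open interval $\{x:f(x)>E(x)\}$.

\begin{lemma}\label{lem:label}
If $f$ is an essential function outside the subset, then $J(f)$ meets the label of $f$.
\end{lemma}
\begin{proof}
Let $\sigma_i$ be the label, and take $x\in J(f)$ with $x>a$. If $x\in\sigma_i$, we are done. If $x\ge x_i$, then $a\le x_i\le x$, and $f>g_i$ at both $a$ and $x$, so $x_i\in J(f)$. If $x\le x_{i-1}$, then $f(a)<g_{i-1}(a)$, because the anchor is not in $W_{i-1}$. Together with $f(x)>g_{i-1}(x)$, this gives $x_{i-1}\in J(f)$. As $J(f)$ is open, it meets $\sigma_i$ in both cases.
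\end{proof}

\subsection{Small Sets of Lines}

The \emph{type} of a set of lines records their order by slope and the order of the crossings along each line. A \emph{test} evaluates the sign of a constant-size polynomial in the coordinates of the lines and points.

\begin{lemma}\label{lem:small2}
Given a type of $m$ lines, we can construct in $2^{O(m)}$ time a decision tree that determines the convex hull with $O(m)$ tests, for all lines of this type and all queries.
\end{lemma}
\begin{proof}
We give an algorithm that makes $O(m)$ tests. Its other steps take polynomial time and depend only on the type and on earlier outcomes. Running it on all sequences of $O(m)$ outcomes yields the tree.

We process the functions one by one and maintain the envelope $E$ of those accepted. The frame has a wall at every vertex of $E$, with $g_i$ the function to its left. The first function is accepted. Given a later function $f$ and its label, we test whether $f$ exceeds $E$ at an end of that slab, comparing slopes at an infinite end. If it does not, we reject $f$, as Lemma~\ref{lem:label} allows. Otherwise we insert $f$ by scanning in both directions. An insertion creates at most two walls, so all scans together use $O(m)$ tests. It remains to supply the labels.

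For any set $Q$ of anchors, $O(\log^2(2|Q|))$ tests determine $Q\cap W_i$. The condition $a\le x_i$ is settled by binary search. The condition $b\ge g_i(a)$ asks which primal lines of $Q$ pass above the primal point of $g_i$. We locate this point in their arrangement by a binary search over the levels, with an inner binary search over the vertices of a level. The type determines these levels.

Put $N_0=1$ and $N_j=4N_{j-1}+2^{j-1}$, so that $N_j=\Theta(4^j)$. A \emph{call of order $j$} receives a set $Q$ of $N_j$ unprocessed anchors and processes exactly $2^j$ of them. It also receives a list of \emph{undecided} walls. For every other wall it is known that the wedge contains all of $Q$, or it is known that it contains none of $Q$. New walls join the list, and deleted walls leave it.

A call of order $0$ finds the label of its anchor by binary search in the list. A call of order $j>0$ does the following twice. It takes $4N_{j-1}$ unprocessed anchors of $Q$ and cuts them into four equal parts in the order of their current labels, breaking ties by index. This needs three binary searches in the list, each step of which determines the anchors in one wedge. Since the wedges are nested, each wall now remains undecided for at most one part. We make a call of order $j-1$ on the part with the fewest undecided walls.

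As long as $N>0$ anchors are unprocessed, we start a call of the largest order $t$ with $N_t\le N$, with all walls undecided. Let $h_j$ be the maximum initial list length of its subcalls of order $j$. Then $h_t\le m$ and $h_{j-1}\le(h_j+2^j)/4$. Hence $h_j\le D4^j$, where $D=m/4^t+1=O(m/N)$. The number of tests is
\[
O\Bigl(\sum_{j=0}^t2^{t-j}(j+1)^2\bigl(j+\log(2D)\bigr)\Bigr)=O\bigl(2^t\log(2m/N)\bigr).
\]
Charging these to the $2^t$ processed anchors gives a total of $O\bigl(\sum_{N=1}^m\log(2m/N)\bigr)=O(m)$.
\end{proof}

\subsection{The Construction}

Fix a parameter $w$ with $\log^{10}n\le w\le n^{1/4}$. We reduce a query on $L$ to $O(n/w)$ queries on preprocessed sets of $O(w)$ lines.

\head{Preprocessing.}
We use the deterministic range searching structure of Matou\v{s}ek~\cite{Mat}. For $n^{3/2}\le M\le n^2$, it takes $O(M\log n)$ time and space, and counts the points in a query triangle in $O((n/\sqrt M)\log^3n)$ time. It can also report them, at constant extra cost per point. We build it on the anchors, with $M=(n/w)^2\log^{18}n$. The query time is then $O(w/\log^6n)$.

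For primal points $y,y'$, let $L(yy')$ be the set of lines that meet the closed segment $yy'$, and put $d(y,y')=|L(yy')|$. These lines have their anchors in a double wedge, so we can count and report them. Since $L(yy'')\subseteq L(yy')\cup L(y'y'')$, the function $d$ obeys the triangle inequality.

\begin{lemma}\label{lem:cover}
In $O(n^2)$ time we can construct a family $\C$ of $O(n^2/w^2)$ subsets of $L$, each of size at most $5w$, and a search structure of size $O(n^2/w^2)$, with the following property. Given $y,y'$ with $d(y,y')\le w$, we can find in $O(\log n)$ time three members of $\C$ that cover $L(yy')$.
\end{lemma}
\begin{proof}
Let $B(y,t)$ be the set of vertices of the arrangement $\A(L)$ within distance $t$ of $y$. Welzl~\cite{Wel} showed that $|B(y,t)|=\Omega(t^2)$ whenever $t\le n/2$ exceeds a suitable constant.

We also need that only $O(n^2t^2)$ pairs of vertices are at distance at most $t$. This follows by the method of Clarkson and Shor~\cite{CS}. Keep each line with probability $1/t$. With probability $\Omega(t^{-4})$, the lines defining a given close pair are kept and no other line meeting its segment is kept. The two vertices then lie on a common face of the sample. By the zone theorem, the squared face sizes in an arrangement of $r$ lines sum to $O(r^2)$. So the expected number of surviving pairs is $O(n^2/t^2)$, and the bound follows.

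Choose a maximal set of \emph{centers}, which are points in faces of $\A(L)$ with pairwise distances greater than $w$. The sets $B(c,w/2)$ of the centers $c$ are disjoint and have size $\Omega(w^2)$. A vertex of $B(c,w/2)$ and a vertex of $B(c,6w)$ are at distance at most $7w$. Therefore
\begin{equation}\label{eq:balls}
\sum_c|B(c,6w)|=O(n^2w^2/w^2)=O(n^2).
\end{equation}
If two centers satisfy $d(c,c')\le5w$, then $B(c',w/2)\subseteq B(c,6w)$, so there are $O(n^2/w^2)$ such pairs.

Between faces, $d$ is the distance in the dual graph of $\A(L)$. We can thus choose the centers greedily, find the close pairs, and give each face a center within distance $w$, using breadth-first searches of depth at most $5w$. A search from $c$ visits only faces whose vertices lie in $B(c,6w)$. By~\eqref{eq:balls}, the total time is $O(n^2)$.

Next we compute a cutting of the plane into $O(n^2/w^2)$ triangles, each met by at most $w$ lines, with a point location structure. This takes $O(n^2/w)$ time~\cite{Cut}. For each triangle $\Delta$, fix a point $y_\Delta\in\Delta$, and let $c_\Delta$ be the center given to some face that meets $\Delta$. Every point of $\Delta$ is within distance $2w$ of $c_\Delta$. For each $\Delta$, we put into $\C$ the union of $L(y_\Delta c_\Delta)$ and the lines meeting $\Delta$. We also put into $\C$ the set $L(cc')$ of each close pair, and store these pairs in a dictionary. The arrangement is then discarded.

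If $y\in\Delta$, $y'\in\Delta'$ and $d(y,y')\le w$, then $d(c_\Delta,c_{\Delta'})\le5w$. The sets of $\Delta$, of $\Delta'$ and of this pair cover $L(yy')$.
\end{proof}

We also cut $L$, in order of slope, into blocks of $w$ lines and add these to $\C$. Finally, we pad all members of $\C$ to size $5w$.

\head{Queries.}
A query has three parts. We distribute the functions into $O(n/w)$ slabs, assuming that each function arrives with its current label. We then show how to order the arrivals so that labels are cheap. Finally, we treat each slab with the help of $\C$.

\head{Distributing the functions.}
We maintain a frame for the envelope $E$ of a growing set of \emph{settled} functions. At first this set is empty and there are no walls. The walls are kept in a linked list and in a balanced tree. To keep the frame from changing too often, we delay some updates, in the spirit of buffer trees~\cite{Arge}. Put $u=w/\log n$. Between arrivals, the following invariants hold.
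\begin{itemize}
\item Each slab has a \emph{list} of fewer than $w$ settled functions, whose envelope equals $E$ on the slab.
\item Each wall $x_i$ has a \emph{buffer} of fewer than $u$ functions $f$, each with $J(f)\subseteq(x_{i-1},x_{i+1})$.
\item Each essential function that has arrived is settled, or buffered, or in a \emph{reserve} $Z$.
\end{itemize}

We settle a function $f$ in two situations. If $J(f)\subseteq\sigma_i$, we append $f$ to the list of $\sigma_i$. If $J(f)$ contains exactly the walls $x_s,\dots,x_t$, with $s\le t$, we delete $x_s,\dots,x_{t-1}$, move their buffers to $Z$, and set $g_t=f$. The new slab $(x_{s-1},x_t)$ inherits the list of $\sigma_s$, and $f$ is appended to the lists on both sides of $x_t$. This keeps the lists correct, because $f>E$ on $[x_s,x_t]$ and $f\le E$ outside $(x_{s-1},x_{t+1})$.

When $f$ arrives with label $\sigma_i$, we proceed as follows, ignoring conditions on nonexistent walls.
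\begin{enumerate}
\item Suppose that $J(f)$ contains neither wall of $\sigma_i$. If the slope of $f$ lies between those of $g_{i-1}$ and $g_i$, then $J(f)\subseteq\sigma_i$, and we settle $f$. If not, $f$ is below $g_{i-1}$ or $g_i$ throughout $\sigma_i$, and we discard it by Lemma~\ref{lem:label}.

\item Otherwise, we find all walls in $J(f)$ by scanning outward. If there are at least two, we settle $f$. If there is just one, say $x_j$, we put $f$ in its buffer. When this buffer reaches size $u$, we empty it. If its highest function at $x_j$ exceeds $g_j(x_j)$, we settle that function first. Each remaining function $f'$ then has $J(f')\subseteq\sigma_j$ or $J(f')\subseteq\sigma_{j+1}$, according as its slope is smaller or larger than that of $g_j$, and we settle it there.

\item We \emph{halve} every list that now has at least $w$ entries, as in the algorithm of Kirkpatrick and Seidel~\cite{KS}. First move the buffers of the two walls of its slab to $Z$. Let $\mu$ be the median slope in the list. Find a minimizer $x$ of $E(x)-\mu x$ on the closed slab, in $O(w)$ time by linear programming~\cite{Meg}. Only slopes at most $\mu$ are needed to the left of $x$, and only slopes at least $\mu$ to its right. If $x$ is interior to the slab, create a wall there and divide the list accordingly. Otherwise drop the half that is not needed.
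\end{enumerate}

During one arrival a list gains at most $u$ entries, so halving produces lists of size at most $2w/3$. Each settled function is appended at most twice. Hence there are $O(n/w)$ halvings, and only $O(n/w)$ walls are ever created or deleted. It follows that $|Z|=O(un/w)=O(n/\log n)$.

An \emph{event} is the creation of a wall or a change of its function. Each event comes with a halving, a deleted wall or a full buffer, so there are $O(n/u)$ events. The scans are charged to the deleted walls. Thus, apart from finding the labels, the total time is $O(n)$.

\head{Finding the labels.}
Put $z=w/\log^3n$. We order the arrivals by a recursion on sets $Q$ of anchors, starting with all of them. If $|Q|>z$, we divide $Q$ into a first half $Q_1$ and a second half $Q_2$, in the order of the \emph{current} labels, breaking ties by abscissa. We then recurse on $Q_1$, and afterwards on $Q_2$. If $|Q|\le z$, the functions of $Q$ arrive in arbitrary order. For each one, we test in constant time whether the previous label fits, and otherwise search the tree of walls.

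The sets $Q$ are kept implicitly. We have
\[
Q_1=Q\cap\bigl(W_{i-1}\cup(W_i\cap\{a\le a_0\})\bigr)
\]
for some slab $\sigma_i$ and some anchor abscissa $a_0$. So every $Q$ is defined by a Boolean combination of $O(\log n)$ halfplanes, which decomposes into $O(\log^2n)$ possibly degenerate triangles. Binary searches for $i$ and $a_0$ take $O(\log^3n)$ counting queries, and hence $O(z)$ time. Reporting the anchors of a leaf also takes $O(z)$ time. The recursion has $O(n/z)$ nodes, so these costs sum to $O(n)$.

\begin{claim}
The searches for labels take $O(n)$ time in total.
\end{claim}
\begin{proof}
Let $s(Q)$ be the number of walls that split $Q$ when the call on $Q$ begins, and let $e(Q)$ be the number of events during this call. When $Q$ is divided, a wall splits at most one of the halves, and only if it splits $Q$. Each event introduces one new wedge. Hence
\[
s(Q_1)+s(Q_2)\le s(Q)+e(Q_1).
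\]
At the root we have $s=0$, and the recursion has depth $O(\log n)$. So the sum of $s(Q)+e(Q)$ over all leaves is $O((n/u)\log n)$. In a leaf with $s(Q)=e(Q)=0$, all labels agree and one search suffices. Any other leaf needs at most $z$ searches. The total time is
\[
O\Bigl(\frac nz\log n+\frac nu\,z\log^2n\Bigr)=O(n).\qedhere
\]
\end{proof}

\head{Computing the envelope.}
Consider the final frame, and let $g_0$ and $g_k$ be the query functions of smallest and largest slope. Add $g_0,\dots,g_k$ and all buffers to $Z$. We still have $|Z|=O(n/\log n)$. Let $A_i$ consist of the functions in the list of $\sigma_i$ whose slopes are strictly between those of $g_{i-1}$ and $g_i$. We consider only slabs with $A_i\ne\emptyset$. Let $e_i$ be the segment joining the primal points of $g_{i-1}$ and $g_i$.

Take an essential function $f\notin Z$. It is settled, and it is the unique maximum at some $x>a$ in some slab $\sigma_i$. So it is in the list of $\sigma_i$. It exceeds $g_{i-1}$ and $g_i$ at $x$, but not at their walls, so $f\in A_i$. Moreover, either $a\in\sigma_i$, or $a\le x_{i-1}$ and $g_i(a)<b\le g_{i-1}(a)$. In the second case the line of $f$ meets $e_i$.

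Let $n_i$ be the number of lines of $L$ that have slope in $\sigma_i$ or meet $e_i$. Except for the first and the last, the segments $e_i$ form a convex chain, so $\sum_in_i=O(n)$.

The lines with slope in $\sigma_i$ are covered by $O(1+n_i/w)$ blocks. We cover the lines of $A_i$ that meet $e_i$ greedily. Let $y$ be the first of their crossings with $e_i$ that has not been handled. Find the last of their crossings $y'$ with $d(y,y')\le w$. By repeated median selection and $O(\log w)$ counting queries, this takes $O(w)$ time. Apply Lemma~\ref{lem:cover} to $yy'$, and continue after $y'$. Consecutive starting points are at distance more than $w$, so there are $O(1+n_i/w)$ rounds.

For each member of $\C$ chosen for $\sigma_i$, we compute the hull of its query points and read off the upper hull vertices that belong to $A_i$. We merge these sorted sequences, removing duplicates, in $O(w)$ time each. An essential function is on the envelope of every subset containing it, so each essential $f\notin Z$ is retained for some $i$. Concatenating over all $i$ gives a sequence sorted by slope. We sort $Z$, merge it in, and apply Graham's scan. This proves:

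\begin{lemma}\label{lem:reduce}
Let $\log^{10}n\le w\le n^{1/4}$. In $O(n^2)$ time we can construct a family $\C$ of $O(n^2/w^2)$ sets of $5w$ lines, and further data of size $O((n/w)^2\log^{19}n)$, so that a query on $L$ reduces in $O(n)$ time to $O(n/w)$ queries on members of $\C$.\qed
\end{lemma}

\head{The complete structure.}
Apply Lemma~\ref{lem:reduce} to $L$ with $w_1=\log^{12}n$. Apply it again to each resulting set with $w_2=\gamma\log n/\log\log n$, for a small constant $\gamma>0$. In $O(n^2)$ total time, this produces $O(n^2/w_2^2)$ sets of $m=5w_2$ lines. For each of them we compute the type from its arrangement and look it up in a trie, in $O(m^2)$ time. This is again $O(n^2)$ in total.

A type is determined by the signs of $O(m^3)$ polynomials of constant degree in $2m$ variables, so there are only $2^{O(m\log m)}$ types~\cite{GP}. We build the tree of Lemma~\ref{lem:small2} once for each type that occurs. For small $\gamma$, this takes $O(n)$ time and space.

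A second-level set is stored as a pointer to its tree and $m$ indices into its first-level set. These indices have $O(\log\log n)$ bits each, so they fit into $O(1)$ words. The finished structure has size
\[
O\Bigl(\frac{n^2}{w_1}+\frac{n^2}{w_1^2}\log^{19}n+\frac{n^2}{w_2^2}(\log\log n)^{19}\Bigr).
\]
Each of the two reductions increases the total size of the queries by a constant factor. We arrive at our first main result.

\begin{theorem}\label{thm:plane}
A set $L$ of $n$ lines in the plane can be preprocessed deterministically, in $O(n^2)$ time, into a structure of size $O(n^2(\log\log n)^{21}/\log^2n)$. Given a set $P$ with one point on each line, the structure computes $\conv(P)$ deterministically in $O(n)$ worst-case time.
\end{theorem}

\subsection{Extensions and Variants}

\noindent\textbf{Segments, diameter and width.}
Theorem~\ref{thm:plane} applies to segments through their supporting lines. It also yields the diameter and the width of $P$ in $O(n)$ time, since both can be read off the hull in linear time.

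\head{Less preprocessing.}
As in~\cite{EM}, we may divide $L$ into $m$ equal groups, preprocess each group, and merge the $m$ hulls at query time.

\begin{corol}
For $1\le m\le n$, deterministic query time $O(n\log(2m))$ can be achieved with $O(n^2/m)$ preprocessing time and space.
\end{corol}

\head{Discussion.}
Abam and de Berg~\cite{AB} proved that, for kinetic sorting in the comparison graph model, space $O(n^2/m)$ forces query time $\Omega(n\log m)$. Ezra and Mulzer suggested that a similar bound might hold for the present problem. On the real RAM, a bound of exactly this form is false: Theorem~\ref{thm:plane} has linear query time with $m=\log^{2-o(1)}n$.

\section{Convex Hulls in Three Dimensions}\label{sec:space}

\noindent\textbf{Preliminaries.}
General position now means that no four query points are coplanar, and that no polynomial we test vanishes unless it does so identically. Parallel lines are permitted. A point \emph{sees} a facet of a polytope if it lies strictly beyond the plane of the facet. The facets seen by a point are connected in the dual graph. We use the following results.
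\begin{itemize}
\item[(F1)] The convex hull of two convex polytopes in $\R^3$ can be computed in linear time~\cite{Merge}.
\item[(F2)] Given a convex polytope in $\R^3$ with $m$ vertices, the hull of any subset of its vertices can be computed in $O(m)$ expected time~\cite{CM}.
\item[(F3)] Let $R$ be a random $r$-subset of $n$ points, and let $c_F$ be the number of points that see the facet $F$ of $\conv(R)$. Then $\EX[\sum_Fc_F]=O(n)$ and $\EX[\sum_Fc_F^2]=O(n^2/r)$. Step $i$ of the randomized incremental construction with conflict lists takes $O(n/i)$ expected time~\cite{CS}.
\item[(F4)] For a polytope $K_0$ with $m$ vertices, one can compute in $O(m)$ time a hierarchy $K_0\supset K_1\supset\cdots$ that ends in a polytope of constant size. Each step removes an independent set of vertices of bounded degree, and $K_j$ has $O(\beta^jm)$ vertices, for a constant $\beta<1$~\cite{DK}.
\item[(F5)] In a planar graph with $m$ nodes, one can find in linear time $O(\sqrt m)$ nodes whose removal leaves two mutually nonadjacent sets of at most $2m/3$ nodes each~\cite{LT}.
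\item[(F6)] Fix $\delta>0$ and a sufficiently large constant $r_0$. Given $m$ polynomials of bounded degree in $D\in\{2,4\}$ variables, one can partition $\R^D$, in $O(m)$ expected time, into at most $r_0^{D+\delta}$ cells of constant description complexity, such that on each cell all but at most $m/r_0$ of the polynomials have constant sign~\cite{AM,Kol}.
\end{itemize}

\head{The problem.}
The set $L$ now consists of lines in $\R^3$, and a query again places a point on each line.

\begin{theorem}\label{thm:space}
For every $\eps>0$, a set $L$ of $n$ lines in $\R^3$ can be preprocessed in $O(n^{4+\eps})$ expected time and space so that, given a set $P$ with one point on each line, $\conv(P)$ can be computed in $O(n)$ expected time. For parallel lines, the preprocessing bound is $O(n^{2+\eps})$. The expectation in the query time is only over random choices made during the query.
\end{theorem}

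\head{An overview of the algorithm.}
We compute the hull of a random sample of $n/\log^2n$ points. Range searching then groups the lines by the place where they leave or pass this hull. The groups are unions of small preprocessed sets, whose hulls are computed by a second-level structure. We merge these hulls with the help of planar separators in the sample hull.

\subsection{Locating the Lines}

Let $K$ be a polytope spanned by query points, and let $o$ be the centroid of four of its vertices. We use each line with both of its directions. The \emph{witness} of a directed line $\ell$ is defined as follows. If $\ell$ meets $K$, it is the facet through which $\ell$ leaves $K$. Otherwise, let $\pi$ be the projection along $\ell$. The segment from $\pi(o)$ to the point $\pi(\ell)$ crosses one edge of the polygon $\pi(K)$, and the witness is the corresponding edge of $K$. The \emph{facets of a witness} are the facet itself, or the two facets at the edge. We do not need witnesses for the lines of the vertices of $K$.

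An \emph{elementary condition} on $\ell$ prescribes a nonzero sign, either for its orientation relative to a given directed line, or for the inner product of its direction with a given vector.

\begin{lemma}\label{lem:witness}
\begin{enumerate}
\item[(a)] A point of $\ell$ outside $K$ sees a facet of the witness of one of the two directions of $\ell$.
\item[(b)] Having a given witness is described by at most two disjoint conjunctions, each of at most five elementary conditions. No directed line satisfies the descriptions of two witnesses.
\item[(c)] Suppose that $K$ arises from $K'$ by removing an independent set $I$ of vertices, and use the same $o$ for both. Each facet of $K$ is seen by at most one vertex of $I$. The witness of $\ell$ in $K'$ either equals its witness $\omega$ in $K$, or is incident to a vertex of $I$ that sees a facet of $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
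If the witness $\omega$ is a facet, let $H$ be the open halfspace beyond it. If $\omega$ is an edge, let $H$ be the open halfspace beyond the supporting plane through $\omega$ parallel to $\ell$. In both cases, $H$ misses $K$ and every point of $H$ sees a facet of $\omega$. In the first case $H$ contains the part of $\ell$ after the exit point, and in the second it contains all of $\ell$. This gives (a).

Leaving through a triangle is expressed by the orientations relative to its three edges. An edge $pq$ projects to an edge of $\pi(K)$ exactly if the direction of $\ell$ has inner products of opposite signs with the two outer facet normals. Each of the two sign choices fixes the orientation of the triangle $\pi(opq)$. The crossing condition is then expressed by the orientations of $\ell$ relative to $op$, $oq$ and $pq$. All conditions are open, so a line satisfying two descriptions could be perturbed into a generic line with two witnesses. This gives (b).

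The vertices of $K'$ in an open halfspace induce a connected subgraph. So an open halfspace that misses $K$ contains at most one vertex of $K'$, which proves the first assertion of (c). If $H$ contains no vertex of $K'$, its boundary supports $K'$ at $\omega$, and the witness is unchanged. Otherwise, let $v$ be the vertex in $H$. It suffices to show that the new witness meets $H$, for then it has $v$ as a vertex. If $\omega$ is a facet, then $\ell$ continues from $\omega$ into $\conv(\omega\cup\{v\})$, and thus leaves $K'$ in $H$. If $\omega$ is an edge and $\ell$ meets $K'$, we use $\ell\subset H$. In the remaining case, the segment from $\pi(o)$ to $\pi(\ell)$ continues from $\pi(\omega)$ into the triangle $\pi(\conv(\omega\cup\{v\}))$, and thus leaves $\pi(K')$ in $\pi(H)$.
\end{proof}

The next lemma is a standard multilevel construction. We include it because we need the number of canonical subsets in an answer to be constant.

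\begin{lemma}\label{lem:range}
For $n$ directed lines, we can construct in $O(n^{4+\eps})$ expected time and space a collection of explicitly stored \emph{canonical subsets} with the following property. The lines that satisfy a conjunction of at most five elementary conditions can be found in $O(\log n)$ worst-case time, as a disjoint union of $O(1)$ canonical subsets. For parallel lines the exponent is $2+\eps$.
\end{lemma}
\begin{proof}
For a fixed input line, an elementary condition is the sign of a polynomial of bounded degree in at most $D=4$ parameters of the query. If the input lines are parallel, only the projection of the query line, or one coordinate of the query vector, matters, and we may take $D=2$. We build a separate structure for each sequence of kinds of conditions.

Let $\rho=\Theta(n^\delta)$ be a power of $r_0$. For a set $Q$ of lines and $t\ge1$ conditions, iterate (F6) to obtain a search tree for the first condition, with depth $O(\log\rho)$ and at most $\rho^{D+\delta}$ leaves. At each leaf, the sign is known for all but at most $|Q|/\rho$ lines. Build the structure recursively on these undecided lines with $t$ conditions. Also build it on the positive lines and on the negative lines, with the remaining $t-1$ conditions. When $t=0$, the set is canonical.

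This recursion has constant depth, and a query follows two branches at each step, which gives the query bounds. After $j$ steps of the first kind, there are $O(\rho^{(D+\delta)(j+5)})$ sets of size at most $n/\rho^j$, and these are empty unless $\rho^j\le n$. So the total cost is $O(n^{D+O(\delta)})$.
\end{proof}

\begin{lemma}\label{lem:small3}
A set of $m$ lines in $\R^3$ can be preprocessed in $2^{m^{O(1)}}$ expected time so that hull queries take $O(m)$ expected time.
\end{lemma}
\begin{proof}
Build the structure of Lemma~\ref{lem:range} for every subset of the $2m$ directed lines. We first count only tests, whose coefficients may now be precomputed from the lines. Take the points in random order. We pass from the hull $K_0$ of the first $i$ points to the hull of the first $\min(2i,m)$ points with $O(i)$ expected tests.

Compute the hierarchy of (F4), and choose $o$ in its last polytope. There the witnesses of the $O(i)$ new directed lines are found with $O(i)$ tests. We now go back up the hierarchy. Consider the $m_\omega$ new lines with witness $\omega$ in $K_j$. By Lemma~\ref{lem:witness}(c), they have only $O(1)$ possible witnesses in $K_{j-1}$. The structure built for exactly this set of lines distributes them with $O(\log(2+m_\omega))$ tests. There are $O(\beta^ji)$ witnesses in $K_j$, and $\sum_\omega m_\omega\le2i$. By concavity, this step uses $O(\beta^ji(j+1))$ tests. The sum over $j$ is $O(i)$.

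Lemma~\ref{lem:witness}(a) now gives one visible facet for each new point outside $K_0$, and a graph search gives all of them. By (F3), finding these conflict lists and then inserting the new points takes $O(i)$ expected time. Doubling $i$ repeatedly, we use $O(m)$ expected tests in total.

For a fixed order of the points, the algorithm is a decision tree of depth $m^{O(1)}$. We precompute these $m!$ trees and index them by a trie. A query draws a random order and descends its tree.
\end{proof}

\subsection{Query Processing}

Put $w=\log^2n$ and $r=n/w$. During preprocessing, we apply Lemma~\ref{lem:range} to the $2n$ directed lines. We cut every canonical subset into \emph{chunks} of $w$ lines, with at most one smaller chunk. For now, assume that each chunk has a structure that computes the hull of its query points in linear expected time.

\head{Forming the parts.}
Draw a random $r$-subset $R\subseteq P$ and compute $K=\conv(R)$. For each facet and edge of $K$, retrieve the lines with this witness. This takes $O(r\log n)$ time and gives $O(r)$ chunks of total size at most $2n$. Compute the hull of each chunk.

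For each $p\in P\setminus R$, inspect the facets of the two witnesses of its line. If $p$ sees none of them, then $p\in K$, and we discard it. Otherwise assign $p$ to one pair $(C,F)$, where $C$ is a retrieved chunk that contains its line, and $F$ is a facet of the witness of $C$ that $p$ sees. We also discard $p$ if it is not a vertex of the hull of $C$. The remaining points of one pair form a \emph{part}. There are $O(r)$ parts, and all points of a part see a common facet. By (F2), we obtain the hulls of all parts in $O(n)$ expected time.

\head{Assigning homes.}
Apply (F5) recursively to the dual graph of $K$. Each node $\nu$ of the resulting tree has a set $V_\nu$ of facets and a separator $S_\nu\subseteq V_\nu$. Its \emph{rank} is $\lfloor\log_{3/2}|V_\nu|\rfloor$. Ranks strictly decrease down the tree. Hence the sets $V_\nu$ of one rank are pairwise disjoint and nonadjacent.

For each remaining point $p$, find all its visible facets by graph search. The \emph{home} of $p$ is the highest node $\nu$ whose separator contains one of them. As the visible facets are connected, the home is unique, and all of them lie in $V_\nu$. The \emph{rank} of $p$ is the rank of its home. Let $Q_\nu$ be the set of points with home $\nu$.

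Using (F2), split off from each part its points of rank $0$, then those of rank $1$, and so on, keeping the hull of the remainder each time. Points of one part and one rank have the same home, because they see a common facet. Let $t_\nu$ be the number of parts that contribute to $Q_\nu$. Merging their pieces in a balanced tree by (F1) gives $\conv(Q_\nu)$ in $O(|Q_\nu|\log(2t_\nu))$ time. Nodes with $Q_\nu=\emptyset$ are ignored.

\head{Combining the homes.}
Let $Y_\nu$ be the set of vertices of the facets in $V_\nu$. We compute $\conv(Y_\nu)$ from scratch and merge it with $\conv(Q_\nu)$. Let $P_j$ be the set of points of rank $j$.

\begin{lemma}\label{lem:glue}
The facets of $\conv(R\cup P_j)$ are the facets of $K$ seen by no point of $P_j$, together with the facets of $\conv(Q_\nu\cup Y_\nu)$ that have a vertex in $Q_\nu$, over all $\nu$ of rank $j$.
\end{lemma}
\begin{proof}
This is clear for facets with all vertices in $R$. Let $p\in Q_\nu$, and let $\Gamma$ be the cone with apex $p$ spanned by $K$. It is spanned by the vertices on the horizon of $p$, which belong to $Y_\nu$. Each of its bounding planes supports $K$ along a horizon edge. A point beyond such a plane sees one of the two facets at that edge, and each of these is in $V_\nu$ or adjacent to $V_\nu$. A point of rank $j$ with another home sees no such facet, so it lies in $\Gamma$. Consequently, $R\cup P_j$ and $Q_\nu\cup Y_\nu$ span the same cone at $p$, and their hulls have the same facets at $p$.
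\end{proof}

We collect these triangles and link them by radix sorting their edges. By (F2), we then extract the hull $H_j$ of those vertices of $\conv(R\cup P_j)$ that are not in $R$. This takes $O(r+|P_j|)$ expected time. Finally, we merge the polytopes $H_j$ one after another, in order of \emph{decreasing} rank, and merge the result with $K$. No vertex of $\conv(P)$ was ever discarded, so the outcome is $\conv(P)$.

\subsection{The Analysis}

By (F3), the graph searches take $O(n)$ expected time. The separator tree and all the hulls $\conv(Y_\nu)$ take $O(r\log^2n)=O(n)$ time. A point of rank $j$ takes part in $O(j+1)$ of the splits by rank and in $O(j+1)$ of the final merges. So the expected query time is
\begin{equation}\label{eq:time}
O\Bigl(n+\sum_j(j+1)\EX[T_j]\Bigr),\qquad\text{where}\quad T_j=\sum_{\nu\text{ of rank }j}|Q_\nu|\log(2t_\nu).
\end{equation}

\begin{claim}\label{clm:rank}
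We have $\EX[T_j]=O\bigl((j+1)(2/3)^{j/4}\,n\bigr)$.
\end{claim}
\begin{proof}
Put $v=(3/2)^j$, and let $\nu$ range over the nodes of rank $j$. There are $O(r/v)$ such nodes, each with $|S_\nu|=O(\sqrt v)$. Each part contributes to at most one of them, so $\sum_\nu t_\nu=O(r)$. From $\log(2t)\le\log(2v)+\log(1+t/v)$ we get $\log^2(2t)=O((j+1)^2+t/v)$. Therefore
\[
\sum_\nu|S_\nu|\log^2(2t_\nu)=O\bigl((j+1)^2r/\sqrt v\bigr).
\]
Every point of $Q_\nu$ sees a facet of $S_\nu$, and the separators are disjoint. By the Cauchy--Schwarz inequality,
\[
T_j\le\sum_\nu\sum_{F\in S_\nu}c_F\log(2t_\nu)=O\Bigl((j+1)\,v^{-1/4}\Bigl(r\sum_Fc_F^2\Bigr)^{1/2}\Bigr).
\]
By (F3) and Jensen's inequality, the last square root has expectation $O(n)$.
\end{proof}

By Claim~\ref{clm:rank}, the bound~\eqref{eq:time} is $O(n)$. It remains to provide the structures for the chunks. We apply the same construction once more to each chunk, except that chunks of constant size are handled directly. The second-level chunks have $O((\log\log n)^2)$ lines, so Lemma~\ref{lem:small3} preprocesses each of them in $n^{o(1)}$ time. The two lower levels thus multiply the cost in Lemma~\ref{lem:range} by only $n^{o(1)}$. After adjusting $\eps$, Theorem~\ref{thm:space} follows.

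\head{Power diagrams.}
Lift a site $(x,y)$ of weight $\omega$ to the point $(x,y,x^2+y^2-\omega)$. The power diagram is dual to the lower hull of the lifted sites~\cite{Aur}. As the weights vary, the lifted sites stay on fixed vertical lines.

\begin{corol}
A set of $n$ sites in the plane can be preprocessed in $O(n^{2+\eps})$ expected time and space so that, for any query weights, their power diagram can be computed in $O(n)$ expected time.
\end{corol}

\section{Concluding remarks}

The query times of Theorems~\ref{thm:plane} and~\ref{thm:space} cannot be improved, since the hull may have $n$ vertices. Together with the lower bound of~\cite{EM} for planes, they show that, with polynomial preprocessing, the convex hull of points on lines in $\R^3$ is strictly easier to compute than that of points on planes.

We do not know the optimal amount of preprocessing. In the plane we save only a polylogarithmic factor in space and nothing in time, and it remains open whether linear query time is possible with $O(n^{2-\eps})$ space. In $\R^3$ we have no lower bound that matches the exponent $4$. We also leave open whether the three-dimensional query can be made deterministic. The planar argument relies on an insertion creating at most two new walls, whereas in $\R^3$ one insertion can create linearly many facets.

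\end{document}
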